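\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_4}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
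\DeclareMathOperator{\ord}{ord}

\title{Fano fourfolds with non-unirational marked moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli space of smooth Fano fourfolds with a marking of the Picard group has a component which is not unirational. The fourfolds in question have Picard rank $9$ and volume $3$. The anticanonical base locus of a general one is a general curve of genus $4$, and the Picard lattice induces a level $2$ structure on this curve. The marked moduli space therefore dominates a ninefold of general type. As a consequence, a very general such fourfold is not the zero locus of a regular section of a vector bundle on any projective variety or GIT quotient whose line bundles span its Picard group, provided the ambient variety and the bundle are defined over $\overline{\QQ}$.
\end{abstract}
\maketitle

\section{Introduction}
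Smooth Fano varieties of a given dimension fall into finitely many deformation families \cite{KMM}, and to classify them means to describe the general member of each family. For threefolds this can be done in a uniform way. Mukai's \textit{vector bundle method} \cite{Muk} presents prime Fano threefolds as zero loci of sections of homogeneous bundles. In \cite{CCGK,DFT}, all $105$ families are described as zero loci in toric varieties, products of Grassmannians and other GIT quotients.

Most of the known Fano fourfolds come from the same method, see \cite{Kuc,CKP,Kal,BFMT}. Recently, Frassineti \cite{Fra} extended K\"uchle's list to Grassmannians of every Dynkin type and found three new prime families. One of his models is not locally complete, so it misses the general member of its deformation family. One may hope that such a defect can always be repaired by allowing more ambient varieties.

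This hope has a birational consequence. A locally complete model parametrizes the general member of a family by a vector space of sections, so the moduli space must be unirational. Suppose moreover that the divisor classes of the zero locus come from the ambient variety, as is automatic for prime Fano manifolds. Then the moduli space remains unirational after a marking of the Picard group is added to the data. Our main result is that this fails in dimension $4$.

\begin{thm}\label{mainTh}
There is a deformation family $\fF$ of smooth Fano fourfolds, with Picard rank $9$ and $(-K)^4=h^0(-K)=3$, which has the following properties.
\begin{enumerate}[\textup{(\roman*)}]
\item For general $X$ in $\fF$, the base scheme of $|-K_X|$ is a smooth curve of genus $4$ with general moduli. Every $2$-torsion line bundle on this curve is the restriction of a line bundle on $X$.
\item The base of any marked, locally complete family of members of $\fF$ has a dominant rational map to the moduli space $M_4(2)$ of curves of genus $4$ with a full level $2$ structure. This is a ninefold of general type.
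\end{enumerate}
In particular, the marked moduli space of $\fF$ is not unirational, nor even rationally connected.
\end{thm}

The consequence for the vector bundle method does not depend on any list of ambient varieties or bundles. The terms are defined at the end of this introduction.

\begin{thm}\label{modelTh}
No model of members of $\fF$ with ambient Picard group is locally complete. A very general member of $\fF$ belongs to no model with ambient Picard group defined over $\overline{\QQ}$.
\end{thm}

The second statement covers completely reducible homogeneous bundles on products of flag manifolds of any Dynkin type, complete intersections in toric varieties and weighted flag varieties, and quiver flag zero loci. The section is allowed to be special and need not be defined over $\overline{\QQ}$.

\begin{rmk}
We construct $\fF$ by smoothing the symmetric square of a del Pezzo surface of degree $1$, and we do not claim that the family itself is new. By a theorem of Casagrande \cite{Cas}, its general member is a blow-up of a cubic fourfold along eight pairwise incident planes (Remark \ref{cubic}). Secci \cite{Sec} proved that Fano blow-ups of this kind exist, that their contractions mirror those of a del Pezzo surface of degree $1$, and that their anticanonical system has base points. When the planes are tangent to a Veronese surface, he found a surface in the base locus. Theorem \ref{mainTh}(i) determines the base locus for the general member of $\fF$.
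\end{rmk}

\begin{rmk}
Marked del Pezzo surfaces have unirational moduli, since those with moduli are blow-ups of the plane at ordered points. We know of no earlier example of a Fano threefold or fourfold with non-unirational marked moduli. The classical examples of Fano manifolds with non-unirational moduli have much larger dimension. They are the moduli spaces of stable rank $2$ bundles with fixed odd determinant on curves of large genus $g$, of dimension $3g-3$; see \cite{NR,HM}.
\end{rmk}

\begin{rmk}
The marking is essential to our argument, and we make no claim about the unmarked moduli space. In particular, we do not exclude models of $\fF$ in which the Picard rank jumps from the ambient variety to the zero locus, as it does for several fourfolds in \cite[Section 6]{Fra}. Theorem \ref{modelTh} says that every locally complete model must have such a jump. Whether some Fano fourfold has no model at all is a question we leave open.
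\end{rmk}

\subsection*{Notation and terminology}
We work over $\CC$. A \textit{family} is a smooth projective morphism $f:\cY\to U$ with $U$ a smooth irreducible variety. It is \textit{locally complete} if its Kodaira--Spencer map is surjective at some point. A family of Fano manifolds is \textit{marked} if the local system $R^2f_*\ZZ$ of Picard groups is trivial.

Let $A=R/\!/G$ be a projective variety which is the good quotient of a variety $R$ by a reductive group $G$, and let $E$ be an equivariant vector bundle on $R$. The case $G=1$, of a vector bundle on a projective variety, is allowed. Let $A^\circ$ be the open set of smooth points of $A$ over which $R\to A$ is a principal bundle. An invariant section of $E$ is \textit{admissible} if its zero locus lies over $A^\circ$ and it is transverse to the zero section. It then defines a smooth projective subvariety $X\subset A^\circ$. Following \cite{Fra}, we write $[A,E]$ for the collection of these subvarieties and call it a \textit{model}. The model has \textit{ambient Picard group} if $\Pic(A^\circ)_\QQ\to\Pic(X)_\QQ$ is surjective.

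\section{Outline of the proof}
In Section \ref{sec_smoothing}, we construct $\fF$ from the deformations of $\Sym^2S$, where $S$ is a del Pezzo surface of degree $1$. The key observation is that the Bertini involution of $S$ extends to all of these deformations.

In Section \ref{sec_curve}, we study a fixed curve of this involution. It has genus $4$, it lies in the anticanonical base locus, and the lattice $E_8\subset\Pic(S)$ restricts onto its group of $2$-torsion line bundles. On $\Sym^2S$ the curve has a vanishing theta-null. A residue computation shows that smoothing the fourfold moves the curve off the theta-null divisor, so that it becomes general.

In Section \ref{sec_level}, we show that $M_4(2)$ is of general type and complete the proof of Theorem \ref{mainTh}. First, we explain how Theorem \ref{modelTh} follows from it.

\subsection{Models and local completeness}\label{sec_models}
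A Fano manifold $X$ has $H^2(X,\cT_X)=0$ by Nakano vanishing. Hence the moduli stack of a deformation family is smooth and connected, and so irreducible. A locally complete family has dense image in this stack. The general member of $\fF$ has no vector fields (Proposition \ref{deformations}), so for $\fF$ the converse holds by generic smoothness.

\begin{proof}[Proof of Theorem \ref{modelTh}]
Let $[A,E]$ be a model containing a member of $\fF$. The vector space $V=H^0(R,E)^G$ is finite-dimensional. Consider the pairs $(x,s)\in R\times V$ such that $s(x)=0$ and either $x$ does not lie over $A^\circ$ or $s$ is not transverse at $x$. They form a closed invariant subset. Its image in $V$ is closed, because $A$ is a projective good quotient. So the admissible sections form an open set $U\subset V$, and their zero loci form a family $\cY\to U$ of members of $\fF$.

Classes restricted from $A^\circ$ are invariant under monodromy, and the Picard group of a Fano manifold is torsion free. If the model has ambient Picard group, the family is therefore marked. Since $U$ is rational, it is not locally complete, by Theorem \ref{mainTh}. Its image then lies in a proper closed substack of the moduli stack. The second statement follows because there are only countably many triples $(R,G,E)$ over $\overline{\QQ}$.
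\end{proof}

\section{Smoothing a symmetric square}\label{sec_smoothing}
Let $S$ be a general del Pezzo surface of degree $1$. We use the following classical facts, see \cite[Section 8.8]{Dol} and \cite{Zar}.
\begin{enumerate}[(S1)]
\item\label{S1} The space $H^0(-K_S)$ has a basis $u,v$ whose zero curves meet transversally at one point $p$. The system $|-2K_S|$ is base point free and $h^0(-2K_S)=4$. Moreover $h^0(\cT_S)=h^2(\cT_S)=0$ and $h^1(\cT_S)=8$.
\item\label{S2} The system $|-2K_S|$ presents $S$ as a double cover of a quadric cone. The covering involution is the Bertini involution $\beta$. Its fixed locus is the disjoint union of $p$ and a smooth curve $B\in|-3K_S|$ of genus $4$. The double cover embeds $B$ canonically, so $B$ determines $S$.
\item\label{S3} The involution $\beta$ acts as $-1$ on $K_S^\perp\simeq E_8$, and restriction maps $K_S^\perp$ onto $\Pic(B)[2]$. In fact, the $(-1)$-curves of $S$ cut out all $120$ odd theta characteristics of $B$, and their differences generate $\Pic(B)[2]$.
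\end{enumerate}
Along $B$, the differential of $\beta$ has determinant $-1$. For $k=1,2$, a section of $-kK_S$ is determined by its restriction to $B$. Hence
\begin{equation}\label{signs}
\beta \text{ acts as $-1$ on } H^0(-K_S) \text{ and as $+1$ on } H^0(-2K_S).
\end{equation}

Let $\pi:S\times S\to X_0:=\Sym^2S$ be the quotient map, and write $x+y=\pi(x,y)$. For $L\in\Pic(S)$, the bundle $L\boxtimes L$ descends to a line bundle $L^{(2)}$ on $X_0$. We have $K_{X_0}=K_S^{(2)}$. Thus $-K_{X_0}$ is ample, of volume $6/2=3$, and
\[
H^0(-K_{X_0})=\Sym^2H^0(-K_S).
\]
By the K\"unneth formula, $\cO_{X_0}$ and $-K_{X_0}$ have no higher cohomology.

The singular locus of $X_0$ is the diagonal $\Delta\simeq S$. Given a coordinate chart of $S$, use the coordinates $m=(x+y)/2$ and $e=x-y$ on its square, with the sum taken in $\CC^2$. Then $X_0$ is locally the hypersurface
\begin{equation}\label{localEq}
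ab-c^2=0,\qquad a=e_1^2,\quad b=e_2^2,\quad c=e_1e_2,
\end{equation}
in the space with coordinates $(m_1,m_2,a,b,c)$.

\begin{proposition}\label{deformations}
The variety $X_0$ has a universal deformation $\cX\to D$ over a ball of dimension $12$. There is a $\beta$-equivariant exact sequence
\begin{equation}\label{tangentSeq}
0\longrightarrow H^1(S,\cT_S)\longrightarrow T_0D\longrightarrow H^0(S,-2K_S)\longrightarrow 0.
\end{equation}
The general fiber $X_t$ is a smooth Fano fourfold without vector fields, and $\cX\to D$ is its universal deformation as well.
\end{proposition}
\begin{proof}
Since $\pi$ is \'etale in codimension one, $\cT_{X_0}$ is the invariant part of $\pi_*\cT_{S\times S}$, which is isomorphic to $\pi_*\mathrm{pr}_1^*\cT_S$. So $H^i(\cT_{X_0})=H^i(\cT_S)$. In degree $1$, this identification sends a deformation of $S$ to its symmetric square.

By \eqref{localEq}, the sheaf $\mathcal{E}xt^1(\Omega_{X_0},\cO)$ is a line bundle on $\Delta$, and the higher $\mathcal{E}xt$ sheaves vanish. Let $I$ be the ideal of $\Delta$ in $X_0$. This line bundle is dual to the line spanned by the local equation, that is, to the kernel of
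\[
\Sym^2(I/I^2)=\Sym^2(\Sym^2\Omega_S)\longrightarrow I^2/I^3=\Sym^4\Omega_S .
\]
It is therefore naturally isomorphic to $\cO_S(-2K_S)$. We have $H^2(\cT_S)=H^1(-2K_S)=0$. The local-to-global spectral sequence then shows that $\Ext^i(\Omega_{X_0},\cO)=0$ for $i\neq1$, and it gives \eqref{tangentSeq} for $i=1$.

Hence the Kuranishi family is universal and its base is smooth of dimension $8+4$. By cohomology and base change, after shrinking $D$, we have $\Ext^i(\Omega_{X_t},\cO)=0$ for $i\ne1$ and the Kodaira--Spencer map is an isomorphism at every $t\in D$. Also, $-K_{X_t}$ remains ample.

Choose a disc in $D$ through $0$ whose tangent vector maps to a section $s\in H^0(-2K_S)$ with smooth zero divisor. By the Morse lemma with parameters, near a point of $\Delta$ the family over this disc has the form
\begin{equation}\label{smoothing}
ab-c^2=t\,g(m,t),\qquad g(m,0)=s(m).
\end{equation}
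At a singular point of a fiber with $t\neq0$, both $g$ and its derivatives in $m$ would vanish. This is impossible for small $t$.
\end{proof}

The set $D^\circ\subset D$ of points with smooth fiber is the complement of a proper analytic subset, so it is connected. We define $\fF$ as the deformation family of the fourfolds $X_t$ with $t\in D^\circ$. From now on we shrink $D$ around $0$ whenever convenient.

The space $\cX$ retracts onto $X_0$, and $H^i(\cO_{\cX})=0$ for $i>0$. By the exponential sequence, each line bundle $L^{(2)}$ extends to a unique line bundle $\cL$ on $\cX$. We write $L_t$ for its restriction to $X_t$.

\begin{lemma}\label{involution}
The involution $\iota=\Sym^2\beta$ of $X_0$ extends to an involution of $\cX$ preserving every fiber. It acts trivially on $H^0(X_t,-K_{X_t})$. Moreover, $\iota^*\cL\simeq\cL^{-1}$ for every $L\in K_S^\perp$.
\end{lemma}
\begin{proof}
By universality, $\iota$ extends to compatible involutions of $\cX$ and $D$. It acts trivially on $H^1(\cT_S)$, because every deformation of $S$ carries a Bertini involution. It acts trivially on $H^0(-2K_S)$ by \eqref{signs}. An involution of a vector space is diagonalizable, so by \eqref{tangentSeq} it acts trivially on $T_0D$. By Cartan's linearization lemma, it acts trivially on $D$.

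The spaces $H^0(-K_{X_t})$ form a vector bundle of rank $3$ over $D$. The action of $\iota$ is trivial on the central fiber by \eqref{signs}, hence on all fibers. The last assertion follows from \ref{S3} and the uniqueness of $\cL$.
\end{proof}

\subsection{Numerical invariants}
The degeneration to $X_0$ is analogous to the degeneration of a cubic fourfold to the chordal cubic $\Sym^2\PP^2$, where a K3 double plane appears in the limit \cite[Section 4.4]{Has}.

\begin{proposition}\label{invariants}
The fourfolds in $\fF$ have the following invariants:
\[
\begin{array}{ccccccccc}
&&&&1&&&&\\ &&&0&&0&&&\\ &&0&&9&&0&&\\ &0&&0&&0&&0&\\ 0&&1&&57&&1&&0
\end{array}
\]
\[
(-K)^4=3\quad h^0(-K)=3\quad \chi(\cT)=-12.
\]
The map $L\mapsto L_t$ identifies $\Pic(S)_\QQ$ with $\Pic(X_t)_\QQ$.
\end{proposition}
\begin{proof}
The three numbers below the diamond have already been computed. The rational cohomology of $X_0$ is $\Sym^2H^*(S)$. It is concentrated in even degrees, with $b_2=9$ and $b_4=46$.

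Consider the smoothing \eqref{smoothing}. At a point of $\Delta$ where $s\neq0$, the Milnor fiber is homotopic to a $2$-sphere. Its orientation is reversed by a loop around the curve $s=0$. At a point where $s=0$, we can use $g$ as a coordinate. The Milnor fiber is then the graph of $(ab-c^2)/t$ over a star-shaped domain, so it is contractible.

Let $\widetilde S\to S$ be the K3 double cover branched along $s=0$. Since $S$ is simply connected, the vanishing cycles form the anti-invariant part of the direct image of $\QQ_{\widetilde S}$, placed in degree $2$. We get exact sequences
\[
H^{i-3}(\widetilde S)^-\longrightarrow H^i(X_0)\longrightarrow H^i(X_t)\longrightarrow H^{i-2}(\widetilde S)^-\longrightarrow H^{i+1}(X_0).
\]
The anti-invariant cohomology of $\widetilde S$ lies in degree $2$ and has dimension $22-9=13$. Hence $H^2(X_t)=H^2(X_0)$, $b_3(X_t)=0$ and $b_4(X_t)=59$.

Finally, every smooth projective fourfold satisfies
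\[
\chi(\cT)=(-K)^4-5\chi(-K)+27\chi(\cO)-3\chi(\Omega^1)-\chi(\Omega^2).
\]
Indeed, both sides are Chern numbers, and they agree on the five products of projective spaces of dimension $4$, which span rational cobordism in this dimension. For $X_t$ the identity reads $-12=-17+5h^{3,1}$.
\end{proof}

\begin{rmk}\label{cubic}
This remark is not used in the proofs. Let $\ell\subset S$ be a $(-1)$-curve and let $y\notin\ell$. The curve $\ell+y$ lies in the smooth locus of $X_0$ and has normal bundle $\cO(-1)\oplus\cO^{\oplus2}$. So it deforms to curves which sweep out a divisor of $X_t$, and on which $L_t$ has degree $L\cdot\ell$. If $L$ is nef, then a multiple of $L^{(2)}$ is globally generated without higher cohomology, so $L_t$ is nef for small $t$. The cone of curves of $X_t$ is therefore spanned by these $240$ classes, and $X_t$ has no small elementary contraction. It is not a product of surfaces, since its volume is not divisible by $6$.

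By \cite[Theorem 1.2]{Cas}, a smooth Fano fourfold of Picard rank $\rho\geq7$ with these two properties is obtained from a cubic fourfold with at most nodes by successively blowing up $\rho-1$ planes that meet pairwise at distinct points.
\end{rmk}

\section{A curve of genus 4}\label{sec_curve}
The curve $B_0:=B+p$ lies in the smooth locus of $X_0$. Near $B_0$, the pair $(X_0,\iota)$ is isomorphic to a neighborhood of $B\times\{p\}$ in $(S\times S,\beta\times\beta)$. So $B_0$ is a connected component of the fixed locus of $\iota$.

The fixed locus of a fiberwise involution is smooth over the base wherever the morphism is smooth. Therefore $B_0$ extends to a smooth family $\cB\to D$ of curves $B_t\subset X_t$ of genus $4$, each of which is a connected component of the fixed locus.

\begin{lemma}\label{torsion}
The curve $B_t$ lies in the base locus of $|-K_{X_t}|$, and $-K_{X_t}\cdot B_t=3$. The map $L\mapsto {L_t}_{|B_t}$ sends $K_S^\perp$ onto $\Pic(B_t)[2]$.
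\end{lemma}
\begin{proof}
The involution $\iota$ acts as $-1$ on the normal bundle of $B_t$, which has rank $3$. So it acts as $-1$ on the fibers of $-K_{X_t}$ along $B_t$. All global sections are invariant by Lemma \ref{involution}, so they vanish on $B_t$. The degree can be computed at $t=0$, where it equals $-K_S\cdot B=3$.

Let $L\in K_S^\perp$. Since $\iota$ is the identity on $\cB$ and $\iota^*\cL\simeq\cL^{-1}$, the restriction of $\cL$ to $\cB$ is $2$-torsion. We obtain a homomorphism from $K_S^\perp$ to the sections of the local system $\Pic(B_t)[2]$ on $D$. It is surjective at $t=0$ by \ref{S3}, hence at every $t$.
\end{proof}

The next statement is the main step of the proof.

\begin{proposition}\label{submersion}
The Kodaira--Spencer map $\kappa:T_0D\to H^1(B,\cT_B)$ of $\cB\to D$ is surjective.
\end{proposition}
\begin{proof}
On the subspace $H^1(\cT_S)$, the map $\kappa$ is the differential of the assignment $S\mapsto B$. This assignment is injective on moduli by \ref{S2}, and $S$ is general. So $\kappa(H^1(\cT_S))$ has dimension $8$. Since $h^1(\cT_B)=9$, it is enough to find a linear form on $H^1(\cT_B)$ which vanishes on this subspace but not on the whole image of $\kappa$.

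Consider the Wronskian of the anticanonical pencil,
\[
w=u\,dv-v\,du\in H^0\bigl(S,\Omega_S(-2K_S)\bigr).
\]
Fix an isomorphism $\cO_S(-2K_S)\simeq\cO_S(K_S+B)$. By adjunction, $w$ restricts to a quadratic differential $w_B$ on $B$, which is a linear form on $H^1(\cT_B)$ by Serre duality. Let $\xi\in T_0D$ have image $s\in H^0(-2K_S)$ in \eqref{tangentSeq}. We claim that
\begin{equation}\label{residue}
\langle\kappa(\xi),w_B\rangle=0\quad\Longleftrightarrow\quad s(p)=0 .
\end{equation}
As $|-2K_S|$ is base point free, this implies the proposition.

\smallskip\noindent\textit{Reduction to a residue at $p$.}
Put $S^*=S\setminus\{p\}$ and embed it in $X_0\setminus\Delta$ by $x\mapsto x+p$. Then
\[
{\cT_{X_0}}_{|S^*}=\cT_{S^*}\oplus(T_pS\otimes\cO_{S^*}).
\]
The deformation $\xi$ induces a deformation of the manifold $X_0\setminus\Delta$, with class $\xi^\circ\in H^1(X_0\setminus\Delta,\cT_{X_0})$. Let $\eta\in H^1(S^*,\cT_S)$ be the first component of $\xi^\circ_{|S^*}$.

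The curve $B_0$ deforms together with $X_0$, so $\kappa(\xi)$ and $\xi^\circ$ have the same image in $H^1(B_0,{\cT_{X_0}}_{|B_0})$. Hence $\kappa(\xi)$ and $\eta$ have the same image in $H^1(B,{\cT_S}_{|B})$. It follows that $\langle\kappa(\xi),w_B\rangle\in H^1(B,K_B)$ is the Poincar\'e residue along $B$ of
\[
w(\eta)\in H^1(S^*,K_S+B).
\]

Represent $w(\eta)$ by a $\bar\partial$-closed $(2,1)$-form with a simple pole along $B$. This is a closed $3$-form on $S^*\setminus B$. By Stokes' theorem, its integrals over a small tube around $B$ and over a small sphere around $p$ agree up to sign. Up to non-zero constants, the first integral is $\langle\kappa(\xi),w_B\rangle$ and the second is the Grothendieck residue of $w(\eta)$ at $p$. In local coordinates, this residue is the coefficient of $dx_1\wedge dx_2/(x_1x_2)$ in a \v{C}ech representative for the cover $\{x_1\neq0\}$, $\{x_2\neq0\}$ of a punctured polydisc.

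\smallskip\noindent\textit{Computation of the residue.}
Let $\tau$ be a generator of $-K_S$ near $p$. By \ref{S1}, the functions $x_1=u/\tau$ and $x_2=v/\tau$ are coordinates centered at $p$, and
\[
w=(x_1\,dx_2-x_2\,dx_1)\otimes\tau^2 .
\]
In the associated coordinates \eqref{localEq}, the first order deformation $\xi$ is isomorphic near $p+p$ to
\[
ab-c^2=\varepsilon\,s(m),
\]
where $s$ is written in a local trivialization. It is trivialized on $\{a\neq0\}$ by the coordinates $(m,a,c)$, and on $\{b\neq0\}$ by the coordinates $(m,b,c)$. Up to sign, the two trivializations differ by the vector field which kills $m_1,m_2,c$ and sends $b$ to $s(m)/a$. This vector field is
\[
\frac{s(m)}{2e_1^2e_2^2}\left(e_2\frac{\partial}{\partial e_2}-e_1\frac{\partial}{\partial e_1}\right),
\qquad\text{where}\quad
\frac{\partial}{\partial e_i}=\frac12\left(\frac{\partial}{\partial x_i}-\frac{\partial}{\partial y_i}\right).
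\]
Set $y=0$ and keep the first component. Near $p$, the classes $\eta$ and $w(\eta)$ are then represented by
\[
\frac{s(x/2)}{4x_1^2x_2^2}\left(x_2\frac{\partial}{\partial x_2}-x_1\frac{\partial}{\partial x_1}\right)
\qquad\text{and}\qquad
\frac{s(x/2)}{2x_1x_2}\,\tau^2 .
\]
Since $p\notin B$, the section $\tau^2$ corresponds to a unit times $dx_1\wedge dx_2$. So the residue is a non-zero multiple of $s(p)$, which proves \eqref{residue}.
\end{proof}

To transport the curve to an arbitrary family, we need to describe it intrinsically.

\begin{proposition}\label{baseLocus}
For general $t\in D$, the base scheme of $|-K_{X_t}|$ is $B_t$.
\end{proposition}
\begin{proof}
The space $H^0(-K_{X_0})$ is spanned by
\[
u(x)u(y),\qquad v(x)v(y),\qquad u(x)v(y)+v(x)u(y).
\]
Near a point with $x\neq p$, these generate the same ideal as $u(y)$ and $v(y)$. So the base scheme $\cZ_0$ is supported on the smooth surface $S+p\simeq S$, and it is reduced away from $p+p$.

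By Proposition \ref{submersion}, there is a disc $\Gamma\subset D$ through $0$ such that, for $t\in\Gamma\setminus\{0\}$, the fourfold $X_t$ is smooth and $B_t$ has no theta characteristic with two independent sections. Let $\cZ\to\Gamma$ be the relative base scheme. We claim that $\dim\cZ_t=1$ for small $t\neq0$.

Suppose not. Then $\cZ$ has a reduced irreducible component $\Sigma$ of dimension at least $3$ which dominates $\Gamma$. Its central fiber $\Sigma_0$ is a subscheme of $\cZ_0$. So $\dim\Sigma=3$, and $\Sigma_0$ is generically reduced with support $S+p$. At a general point of $S+p$, the space $\cZ$ has embedding dimension at most $3$. Hence, near this point, it is smooth and equal to $\Sigma$. In particular $\Sigma$ is the only such component, so it is invariant under $\iota$.

Let $\Sigma^\nu$ be the normalization of $\Sigma$. Its central fiber is generically reduced and has no embedded points, so it is reduced. It is pure of dimension $2$, and it is finite and birational over the smooth surface $S+p$. Therefore it maps isomorphically onto $S+p$. By Nakayama's lemma, $\Sigma^\nu=\Sigma$ after shrinking $\Gamma$. Thus $\Sigma\to\Gamma$ is a smooth family of del Pezzo surfaces of degree $1$.

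The fixed curve $B_0\subset\Sigma_0$ of $\iota$ deforms to a fixed curve in $\Sigma_t$, which must be $B_t$. So $B_t\in|-3K_{\Sigma_t}|$. By adjunction, $-K_{\Sigma_t}$ restricts to a theta characteristic of $B_t$ with two independent sections. This contradiction proves the claim.

By semicontinuity, the base scheme has dimension $1$ for general $t\in D$. It is then a complete intersection of three anticanonical divisors, hence a Cohen--Macaulay curve of degree $(-K)^4=3$. By Lemma \ref{torsion}, it contains the curve $B_t$, which has the same degree. So the two are equal.
\end{proof}

\section{Level two structures}\label{sec_level}
Let $M_4(2)$ be the moduli space of smooth curves $C$ of genus $4$ with a symplectic basis of $\Pic(C)[2]$. It is an irreducible variety of dimension $9$. The next statement is an application of the method of Harris and Mumford \cite{HM}. It may well be known to experts, and we give a proof for lack of a reference.

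\begin{proposition}\label{generalType}
The variety $M_4(2)$ is of general type.
\end{proposition}
\begin{proof}
On the stack $\Mbar$ of stable curves, the boundary $\delta=\delta_0+\delta_1+\delta_2$ has normal crossings, the Hodge class $\lambda$ is big, and the canonical class is $K=13\lambda-2\delta$; see \cite{HM}. By \cite{Tei}, the closure $\Theta$ of the locus of curves with a vanishing theta-null is a divisor of class $34\lambda-4\delta_0-14\delta_1-18\delta_2$. Put
\[
F=\tfrac12\delta_0+2\delta_1+2\delta_2 .
\]
Then the class
\[
K+\delta-F=\tfrac14\lambda+\tfrac38\Theta+\tfrac94\delta_1+\tfrac{15}4\delta_2
\]
is big.

Let $T$ be a smooth projective model of $M_4(2)$. A general curve of genus $4$ has no automorphisms, so a dense open subset of $T$ carries a family of curves with \'etale classifying map. For $k$ even, a section $\varphi$ of $k(K+\delta-F)$ pulls back to a rational $k$-canonical form on $T$. It is enough to show that this form is regular along every prime divisor $P\subset T$.

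Take a small polydisc around a general point of $P$, in which $P$ is given by $t=0$. Let $\gamma$ be the monodromy around $P$ on the first integral homology of the curves. It is quasi-unipotent and congruent to $1$ modulo $2$. For each eigenvalue $\zeta$, the number $(\zeta-1)/2$ is thus an algebraic integer. Since $\zeta$ is a root of unity, this forces $\zeta=\pm1$. Consequently
\begin{equation}\label{mod4}
\gamma^2\text{ is unipotent}\qquad\text{and}\qquad\gamma^2\equiv1\pmod 4 .
\end{equation}

Pass to the double cover $t=r^2$, and let $P'$ be the divisor $r=0$. The monodromy is now unipotent. By Grothendieck's criterion for semistable reduction and \cite[Theorem 2.4]{DM}, the family has stable reduction. So the classifying map extends to a morphism $g$ to $\Mbar$ near a general point of $P'$. Since $dt=2r\,dr$, our form is regular along $P$ if and only if the $k$-canonical form $g^*\varphi$ vanishes to order at least $k$ along $P'$. Let $C$ be the stable curve over a general point of $P'$.

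\smallskip
Suppose that $C$ is smooth. It suffices to show that the Jacobian of $g$ vanishes along $P'$. This is clear if $g(P')$ has codimension at least $2$. If $g(P')$ is a divisor, then $C$ has no automorphisms, because the smooth curves of genus $4$ with automorphisms form a locus of codimension $2$. Near $C$ the stack then agrees with its coarse space. So $g$ factors through $t=r^2$, and its Jacobian again vanishes along $P'$.

\smallskip
Suppose that $C$ is singular. Logarithmic forms pull back to logarithmic forms, so $g^*\varphi$ has order at least $k(\ord_{P'}g^*F-1)$ along $P'$. We must show that $\ord_{P'}g^*F\geq2$. This is clear if $C$ has a separating node.

Otherwise the dual graph of $C$ contains a simple cycle. Write $xy=r^{n_i}$ for the local equation of the family at the $i$-th node, and $\nu_i$ for the corresponding vanishing cycle. Then $\ord_{P'}g^*\delta_0=\sum_i n_i$. Lift the simple cycle to a homology class $\alpha$ on a nearby smooth fiber. We have $\langle\alpha,\nu_i\rangle=\pm1$ for the nodes on the cycle, and $\langle\alpha,\nu_i\rangle=0$ for the others. The Picard--Lefschetz formula gives
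\[
\pm\langle\gamma^2\alpha-\alpha,\alpha\rangle=\sum_i n_i\langle\alpha,\nu_i\rangle^2=\sum_{i\text{ on the cycle}}n_i .
\]
By \eqref{mod4}, this positive integer is divisible by $4$. Hence $\ord_{P'}g^*\delta_0\geq4$, and $\ord_{P'}g^*F\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTh}]
The invariants are given by Proposition \ref{invariants}. By Proposition \ref{deformations}, the map from $D^\circ$ to the irreducible moduli stack of $\fF$ is a local analytic isomorphism. So part (i) follows from Lemma \ref{torsion} and Propositions \ref{submersion} and \ref{baseLocus}.

For part (ii), let $f:\cY\to U$ be a marked, locally complete family of members of $\fF$. After shrinking $U$, its map to the moduli stack is smooth, with dense open image. So there are a point $y\in U$ and a general point $t\in D^\circ$ with $Y_y\simeq X_t$. Near $y$, the family $\cY$ is the pull-back of $\cX$ by a submersion to $D$.

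By Proposition \ref{baseLocus}, after replacing $U$ with a Zariski open neighborhood of $y$, the relative anticanonical base scheme is a smooth family $\mathcal{C}\to U$ of curves of genus $4$. Near $y$ it is the pull-back of $\cB$. Its classifying map is dominant by Proposition \ref{submersion}.

The relative Picard space of $f$ is the covering space of $U$ associated with $R^2f_*\ZZ$, and this covering is trivial. For each $L\in K_S^\perp$, the class $L_t\in\Pic(Y_y)$ therefore extends to a section over all of $U$. Restricting it to $\mathcal{C}$, we get a holomorphic section $\sigma_L$ of $\Pic_{\mathcal{C}/U}$. By Lemma \ref{torsion}, we have $2\sigma_L=0$ near $y$, and hence everywhere, since $U$ is connected. By the same lemma, the sections $\sigma_L$ pass through all the $2$-torsion points over $y$.

Thus the local system of $2$-torsion line bundles of $\mathcal{C}\to U$ is trivial. The choice of a symplectic basis lifts the classifying map to a dominant morphism $U\to M_4(2)$. The target is of general type by Proposition \ref{generalType}, so $U$ is neither unirational nor rationally connected.
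\end{proof}

\end{document}
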